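\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\hofib}{\operatorname{hofib}}

\begin{document}
\title{Cobordisms of singular maps with restricted fold indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open contact invariant class of singularities of maps with positive fiber dimension. When $\Omega$ contains all folds, Ando and Sadykov identified the cobordism classes of $\Omega$-regular maps with a stable homotopy group of a Thom spectrum. We determine these classes whenever the indices of the folds in $\Omega$ form a nonempty interval. No condition is put on the other singularities, and the homotopy principle fails in this generality. The same stable homotopy group classifies the maps which satisfy a connectivity condition, and the set of all classes is a disjoint union of orbit sets of such groups. The hypothesis is sharp: the oriented Pontrjagin--Thom map is surjective for all targets exactly when the indices form a nonempty interval, and bijective for all targets exactly when every index occurs.
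\end{abstract}
\maketitle

\section{Introduction}

Fix $d\geq1$ and a finite $k\geq2$. We consider smooth maps $f:N\to P$ between closed manifolds of dimensions $n=p+d$ and $p$. Let $\mathcal K$ be the contact group acting on the jet space $J^k(n,p)$, and let $i_{+1}(j^k_0f)=j^k_0(f\times id_\R)$. By a \emph{class} $\Omega$ we mean a sequence of nonempty open $\mathcal K$-invariant sets $\Omega(q+d,q)\subset J^k(q+d,q)$, $q\geq0$, each of which is the inverse image of the next under $i_{+1}$. Every nonempty open $\mathcal K$-invariant subset of $J^k(n,p)$ is a term of a class (\cite[Section 5]{A1}). A map is \emph{$\Omega$-regular} if all its jets lie in $\Omega$. A \emph{cobordism} between two such maps is an $\Omega$-regular map of a compact manifold to $P\times[0,1]$ which is a product near the ends and restricts there to the given maps.

Let $\Lambda=\Lambda(\Omega)$ be the set of all $\lambda\in\{0,\dots,d+1\}$ such that the fold
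\[
-x_1^2-\dots-x_\lambda^2+x_{\lambda+1}^2+\dots+x_{d+1}^2
\]
lies in $\Omega(d+1,1)$. It is symmetric under $\lambda\mapsto d+1-\lambda$. Hence $\Lambda$ is a nonempty interval if and only if
\[
\Lambda=\{c+1,\dots,d-c\}\quad\text{for some }c\text{ with }-1\leq c<d/2 .
\]
We then say that $\Omega$ is \emph{of type $c$}. Type $-1$ means that $\Omega$ contains all folds.

There is a largest class $\Omega_c$ of type $c$ (see Lemma 4.1). A jet belongs to it when, for each covector $a\neq0$ with $a\circ df=0$, the form $a\circ d^2f$ is positive semidefinite on no $(d+1-c)$-plane in $\ker df$. The intersection of $\Omega_c$ with any class containing all folds, for instance the class of Morin singularities, is of type $c$.

We next introduce tangential structures. Let $\theta:\X\to P\times BO$ be a fibration, and let $\X_y$ be the fiber of $\X\to P$ over $y$. A \emph{$\theta$-structure} on $f$ is a lift $\alpha:N\to\X$ of the map given by $f$ and the stable bundle $TN-f^*TP$. Let $\mathfrak C(P;\Omega,\theta)$ be the set of cobordism classes of $\Omega$-regular maps with $\theta$-structure. Let $\mathfrak C^c(P;\Omega,\theta)$ be the subset on which $\alpha$ is $c$-connected. For $\Omega$ of type $c$ this condition is invariant under cobordism (Lemma 4.2), and for $c=-1$ it is vacuous.

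Let $G$ be the Grassmannian of $(n+m)$-planes in $\R^{n+m+\ell}$, with canonical bundle $\gamma$ and orthogonal complement $\widehat\gamma^\ell$. As in \cite{A1}, let $\Omega(\gamma,TP\oplus\varepsilon^m)$ be the bundle over $G\times P$ with fiber $\Omega(n+m,p+m)$. It maps to $P\times BO$ by means of $\gamma-TP$. Denote the pullback of $\theta$ by $\boldsymbol\Omega_\theta$, and define, with $T$ the Thom space,
\[
\Pi(P;\Omega,\theta)=\lim_{m\to\infty}\lim_{\ell\to\infty}\pi_{n+\ell}\bigl(T(\widehat\gamma^\ell_{\boldsymbol\Omega_\theta})\bigr).
\]
The Pontrjagin--Thom construction gives a map $\omega:\mathfrak C(P;\Omega,\theta)\to\Pi(P;\Omega,\theta)$. Our main result is the following.

\begin{theorem}
Let $\Omega$ be a class of type $c$. Suppose that each $\X_y$ has the homotopy type of a CW complex with finite $c$-skeleton. Then
\[
\omega:\mathfrak C^c(P;\Omega,\theta)\longrightarrow\Pi(P;\Omega,\theta)
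\]
is a bijection.
\end{theorem}

The finiteness condition holds for $\X=P\times BO$ and $\X=P\times BSO$. When it fails, the left side is empty by Lemma 4.2.

The remaining classes can be described as well. For $c\geq0$, call a fibration $u:\Y\to\X$ a \emph{$c$-stage} if its fibers have trivial $\pi_i$ for $i\geq c$ and each $\Y_y$ has finite $c$-skeleton up to homotopy. Empty fibers are allowed. Let $\mathrm{Aut}(u)$ be the group of fiber homotopy classes of fiber homotopy self-equivalences of $u$.

\begin{theorem}
Let $\Omega$ be of type $c\geq0$ and let $\theta$ be arbitrary. There is a bijection
\[
\mathfrak C(P;\Omega,\theta)\cong\coprod_{[u]}\Pi(P;\Omega,\theta\circ u)/\mathrm{Aut}(u),
\]
where $[u]$ runs over the fiber homotopy types of $c$-stages.
\end{theorem}

For $P$ connected and oriented and $\X=P\times BSO$, we write $\mathfrak O(n,P;\Omega)$ for $\mathfrak C(P;\Omega,\theta)$ and $\Pi(P;\Omega)$ for $\Pi(P;\Omega,\theta)$. By $S$-duality, $\Pi(P;\Omega)=[P,B_{\mathfrak O}]$, where $B_{\mathfrak O}$ is the classifying space constructed from $\Omega$ in \cite[Section 8]{A1}. The next theorem shows that the hypothesis on $\Lambda$ cannot be weakened.

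\begin{theorem}
Let $\Omega$ be any class. Consider the maps $\omega:\mathfrak O(p+d,P;\Omega)\to\Pi(P;\Omega)$ for closed connected oriented manifolds $P$ of all dimensions $p$.

(i) They are all surjective if and only if $\Lambda(\Omega)$ is a nonempty interval.

(ii) They are all bijective if and only if $\Omega$ contains all folds.
\end{theorem}

The answer is particularly simple when the definite folds are the only missing folds. Note that $\Omega_0$ is the complement of the closure of the set of definite fold jets.

\begin{corollary}
Let $P$ be closed, connected and oriented. If $\Omega$ is of type $0$, then
\[
\mathfrak O(n,P;\Omega)\cong\{\emptyset\}\sqcup[P,B_{\mathfrak O}].
\]
If $n\geq\max\{p+2,2p-2\}$, then the classes of nonempty maps in $\mathfrak O(n,P;\Omega_0)$ correspond bijectively to the elements of the oriented bordism group $\Omega^{SO}_n(P)$.
\end{corollary}

Let us compare these results with earlier ones. Ando \cite[Theorem 1.1]{A1} assumes the homotopy principle, and \cite[Theorem 1.3]{A1} and Sadykov \cite{S1} assume that all folds are present. The later b-principle of Sadykov \cite{S2} again requires every Morse function to be a solution. These results concern type $-1$, and that case of Theorem 1.1 is theirs. For $n<p$ see also Sz\H ucs \cite{Sz}. For $c\geq0$ the homotopy principle is false: a constant map of tori $T^n\to T^p$, $p\geq1$, underlies a formal submersion, but by Lemma 4.2 it is homotopic to no $\Omega$-regular map.

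The closest result for $c\geq0$ is due to Perlmutter \cite[Theorem B]{P}. Building on Madsen--Weiss \cite{MW}, he determined the homotopy type of a cobordism category of Morse functions with indices between $c+1$ and $d-c$. This corresponds to Theorem 1.1 for the class whose only singularities are folds. The connectivity condition and the induction on $c$ are taken from his paper. As far as we know, Theorem 1.1 is new for $c\geq0$ as soon as $\Omega$ contains one further singularity, and Theorems 1.2 and 1.3 are new even for fold maps. For targets of dimension at most two, restrictions on indices have been studied by Saeki \cite{Sae}, Gay--Kirby \cite{GK} and Wrazidlo \cite{Wr}.

The arguments of \cite{MW} and \cite{P} decompose the moduli space according to the Morse points of a fiber. Since our singularities have no normal forms, we work instead in the regular parts of the singular fibers. We show that the absence of folds of low index already forces these parts to be highly connected (Proposition 4.4). We then prove a fiberwise embedding theorem for them (Proposition 6.2). Two ideas in Section 7 are adapted from Eliashberg--Galatius--Mishachev \cite{EGM}: removing a fold by extending its vanishing spheres over a region of the target, and trading a fold for one of the next index. Theorem 1.2 uses Moore--Postnikov factorizations in the manner of Kreck \cite{K} and Galatius--Randal-Williams \cite{GRW}.

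Section 2 fixes conventions and Section 3 treats type $-1$. Sections 4 to 6 contain the tools. Theorems 1.1, 1.2 and 1.3 are proved in Sections 7, 8 and 9, and Corollary 1.4 in Section 10.

\section{Preliminaries}

In the proofs we allow $P$ to be compact with boundary. All maps and structures are then products over a collar of $\partial P$, and all cobordisms are trivial over a smaller collar. Spaces have the homotopy types of CW complexes. We carry $\theta$-structures along homotopies by the lifting property.

Whether a jet lies in $\Omega$ depends only on its truncated local algebra (\cite[Theorem 2.1]{M}). Hence a transverse pullback of an $\Omega$-regular map is $\Omega$-regular, and a homotopy through $\Omega$-regular maps gives a cobordism. Every class contains the regular jets, because they form a dense orbit.

A map is \emph{tame} if each fiber has finitely many singular points. By multijet transversality a generic map has at most $p$ of them in a fiber. So an $\Omega$-regular map which is tame over $\partial P$ is cobordant to a tame one. We write $R_y$ for the $d$-manifold of regular points in $f^{-1}(y)$.

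A map is \emph{$c$-connected} if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$, for all base points. For $c\geq0$ we use the following facts.

(2-i) A $c$-connected map stays $c$-connected when it is extended over further cells of dimension $\geq c$.

(2-ii) If $A\to A'$ is $c$-connected, then $A'\to A''$ is $c$-connected if and only if the composite is.

A \emph{formal $\Omega$-map} is a map $f:N\to P$ with a $\theta$-structure and a section of $\Omega(TN\oplus\varepsilon^m,f^*TP\oplus\varepsilon^m)$ over $N$, where $m$ may be increased freely. A \emph{formal cobordism} is a formal $\Omega$-map over $P\times[0,1]$. Up to homotopy, a formal $\Omega$-map is a map $N\to\boldsymbol\Omega_\theta$ together with a stable isomorphism between $TN$ and the pullback of $\gamma$. For closed $P$, the Pontrjagin--Thom theorem therefore identifies $\Pi(P;\Omega,\theta)$ with the group of formal cobordism classes. The map $\omega$ sends $[f]$ to the class of $(f,j^kf)$.

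\section{Classes containing all folds}

We need the theorem of Ando and Sadykov in a relative form with $\theta$-structures. It rests on the following homotopy principle (\cite[Theorem 9.1]{A1}, \cite[Theorem 1.1]{A2}).

\begin{theorem}[Ando]
Let $n\geq p\geq2$ and $k\geq p+2$. Let $\Omega(n,p)\subset J^k(n,p)$ be open, $\mathcal K$-invariant and contain all folds. Let $N$ and $P$ have no boundary, and let $s$ be a section of $\Omega(N,P)$ which is the jet of a map near a closed set $C\subset N$. Then $s$ is homotopic, through sections and relative to a neighborhood of $C$, to the jet of an $\Omega$-regular map.
\end{theorem}

The bound on $k$ is harmless, since we may replace $\Omega$ by its inverse image in a higher jet space. The next lemma is a form of the destabilization in \cite{S1}.

\begin{lemma}
If $\Omega$ contains a fold and $n\geq2$, then $i_{+1}:\Omega(n,p)\to\Omega(n+1,p+1)$ is $n$-connected.
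\end{lemma}

\begin{proof}
Put $U=\Omega(n+1,p+1)$, and let $\phi:U\to(\R^{n+1})^*$ take the differential of the last component. The complement of $U'=\{\phi\neq0\}$ is a submanifold of codimension $n+1$, so $(U,U')$ is $n$-connected. The space $U'$ is connected, since the regular jets form a connected dense subset.

By $GL(n+1)$-equivariance, $U'$ is a fiber bundle over $(\R^{n+1})^*\setminus0$. Its fiber $\Phi$ over $dx_{n+1}$ deformation retracts to $i_{+1}\Omega(n,p)$. Indeed, as in \cite[Proposition 6.2]{A1}, first change coordinates so that the last component becomes $x_{n+1}$, and then scale $x_{n+1}$ to zero in the other components. Neither step changes the local algebra.

Thus $\pi_i(U',\Phi)\cong\pi_i(S^n)$. There is a fold jet in $U$ with $\phi=0$. A small sphere linking $\phi^{-1}(0)$ at this jet generates $\pi_n(U',\Phi)$ and bounds a disk in $U$. The exact sequence of the triple gives $\pi_i(U,\Phi)=0$ for $i\leq n$.
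\end{proof}

\begin{proposition}
Let $\Omega$ contain all folds. A formal $\Omega$-map which is the jet of an $\Omega$-regular map over $\partial P$ is formally cobordant to an $\Omega$-regular map.
\end{proposition}

\begin{proof}
Let $p\geq2$. By Lemma 3.2 and obstruction theory we may take $m=0$, without change over the collar. Delete a smaller closed collar from $P$ and its inverse image from $N$, and apply Theorem 3.1 relative to the rest of the collar. The resulting homotopy is a formal cobordism.

For $p\leq1$, apply this to the product with $id_{T^2}$. Then restrict the formal cobordism to the inverse image of a generic point of $T^2$. At the $\Omega$-regular end we obtain the jet of a two-parameter unfolding of an $\Omega$-regular map to $P$. The retraction in Lemma 3.2 deforms it to the suspended jet of that map.
\end{proof}

\section{Fibers of $\Omega$-regular maps}

In Sections 4 to 6 the class $\Omega$ is of type $c\geq0$. Recall that $2c<d$.

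\begin{lemma}
Let a jet in $\Omega$ have cokernel of dimension $q\geq1$, and let $a\neq0$ be a covector with $a\circ df=0$. Then $a\circ d^2f$ has at least $c+q$ negative eigenvalues on $\ker df$.
\end{lemma}

\begin{proof}
We may assume that $f:(\R^{d+q},0)\to(\R^q,0)$ and $df(0)=0$. If the assertion fails, then $a\circ d^2f$ is positive semidefinite on a plane of dimension $d+1-c$. Enlarge this plane to a $(d+1)$-plane $K$. After a small quadratic perturbation, $a\circ d^2f$ is nondegenerate of index $\leq c$ on $K$. Now add a small linear map with kernel $K$ and image $\ker a$. We obtain a fold of index $\leq c$ in the open set $\Omega$, a contradiction.
\end{proof}

We shall use Morse theory in the following form. Suppose that a proper function is bounded below and that its Hessian has at least $c+1$ negative eigenvalues at each critical point above a regular level. A close Morse approximation has the same property. So the manifold is obtained from that sublevel set by attaching cells of dimension $\geq c+1$.

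\begin{lemma}
(i) The inclusion of either end into a cobordism of $\Omega$-regular maps is $c$-connected.

(ii) Let $f:N\to P$ be a proper $\Omega$-regular map of manifolds without boundary, and let $y$ be a regular value. Then $f^{-1}(y)\to\hofib_y(f)$ is $c$-connected.
\end{lemma}

\begin{proof}
For (i), apply Lemma 4.1 to the $[0,1]$-coordinate and to its negative.

For (ii), put $F=f^{-1}(y)$. If $(P,y)=(\R^p,0)$, apply Lemma 4.1 to the critical points of $|f|^2$ outside $F$. It follows that $(N,F)$ is $c$-connected, as required.

In general, an element of $\pi_i(\hofib_y(f),F)$ is given by a map $b:(D^i,\partial D^i)\to(N,F)$ and an extension of $f\circ b:D^i/\partial D^i\to P$ over $D^{i+1}$. Using a smooth approximation and the exponential map of $P$, we factor this extension through a submersion $(\R^r,0)\to(P,y)$. The element then comes from the pullback of $f$ to $\R^r$, and so it is trivial for $i\leq c$.
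\end{proof}

For singular fibers we use the distance function, as in the Andreotti--Frankel proof of the Lefschetz theorem.

\begin{lemma}
Let $f:(\R^{d+q},0)\to(\R^q,0)$, $q\geq1$, be $\Omega$-regular with $df(0)=0$. Let $x$ be a regular point sufficiently close to $0$. If $x$ is a critical point of $\rho=|\cdot|^2/2$ on the fiber through $x$, then the Hessian of this restriction has at least $c+1$ positive eigenvalues.
\end{lemma}

\begin{proof}
We have $x=\nabla g(x)$, where $g=a\circ f$ for some covector $a\neq0$. Let $H$ be the Hessian of $g$ at $0$. By Lemma 4.1 and compactness, there is an $H$-invariant $(c+q)$-plane $E$ on which the eigenvalues are at most $-\kappa|a|$, with $\kappa>0$ independent of $a$.

Taylor's formula gives $(1-H)x=O(|a||x|^2)$. Projecting to $E$, we find that the $E$-component of $x$ is $O(|x|^2)$, uniformly in $a$. Hence the orthogonal projection to $x^\perp$ moves unit vectors of $E$ by $O(|x|)$. Since $d^2g(x)=H+O(|a||x|)$, for small $x$ the image $E'\subset x^\perp$ is a $(c+q)$-plane on which $d^2g(x)$ is negative definite.

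The Hessian in question is the restriction of $1-d^2g(x)$ to $\ker df(x)$. This kernel has codimension $q-1$ in $x^\perp$, so it meets $E'$ in dimension at least $c+1$.
\end{proof}

\begin{proposition}
Let $f$ be as in Lemma 4.2 (ii) and tame. For every $y\in P$, the map $R_y\to\hofib_y(f)$ is $c$-connected. Moreover $R_y$ contains a compact submanifold $C$ whose inclusion is $c$-connected.
\end{proposition}

\begin{proof}
Near each singular point over $y$, choose coordinates in which $f(u,x)=(u,f_u(x))$, $y=0$, and $f_0$ is as in Lemma 4.3. Choose a small ball about $x=0$ whose boundary is transverse to $f_0^{-1}(0)$ and which contains no other singular point of this fiber. Let $C$ be the complement of the open balls in $f^{-1}(y)$. Apply Lemma 4.3 to the proper function $-\log\rho$ on the part of $R_y$ in each ball. It shows that $C\to R_y$ is $c$-connected.

Next, in each chart subtract from $f_u$ a very small regular value of $f_0$, multiplied by a cutoff function equal to $1$ near the ball. This gives a small homotopy from $f$ to an $\Omega$-regular map $f'$ with regular value $y$. The homotopy carries $C$ to the complement $C'$ of the open balls in $f'^{-1}(y)$. Lemma 4.3, applied to $-\rho$, shows that $C'\to f'^{-1}(y)$ is $c$-connected. By Lemma 4.2, so is $C'\to\hofib_y(f')$, and hence so is $C\to\hofib_y(f)$. Now use (2-ii).
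\end{proof}

We say that a map with $\theta$-structure is \emph{$c$-good at $y$} if $\alpha:R_y\to\X_y$ is $c$-connected, and \emph{$c$-good} if this holds for all $y$. We omit $c$ when it is understood. Comparing homotopy fibers over $P$, we obtain the following.

\begin{corollary}
For a proper tame $\Omega$-regular map, these conditions are equivalent: it is good; it is good at one point of each component of $P$; the map $\alpha:N\to\X$ is $c$-connected.
\end{corollary}

\section{Folds and surgeries}

Let $F_c$ be the set of fold jets of index $c$ or $d+1-c$. Then $\Omega^+=\Omega\cup F_c$ is a class of type $c-1$, in which $F_c$ is a closed submanifold.

A \emph{fold datum} over $P$ consists of
\begin{itemize}
\item a compact $(p-1)$-manifold $Z$ and a map $g:Z\to P$,
\item a stable isomorphism $TZ\oplus\varepsilon^1\cong g^*TP$, called the framing,
\item vector bundles $V^-$ and $V^+$ over $Z$ of ranks $c$ and $d+1-c$,
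\item a lift to $\X$ of the map to $P\times BO$ given by $g$ and $V=V^-\oplus V^+$.
\end{itemize}
Bordisms of fold data are fold data over $P\times[0,1]$.

At a jet of $F_c$, orient the cokernel so that the intrinsic second derivative has index $c$. The kernel then splits as $V=V^-\oplus V^+$, and the second derivative identifies the normal bundle $\mathrm{Hom}(V,\mathrm{Cok})$ of $F_c$ with $V$. Suppose that a formal $\Omega^+$-map is transverse to $F_c$, with inverse image $Z$. Along $Z$ we have $TN\cong TZ\oplus V$ and, stably, $TN\oplus\varepsilon^1\cong f^*TP\oplus V$. Cancelling $V$ makes $Z$ a fold datum. For an $\Omega^+$-regular map, the framing is that of the cooriented immersion $f|Z$.

\begin{lemma}
If two formal $\Omega$-maps are joined by a formal $\Omega^+$-cobordism whose fold datum is null-bordant, then they are formally $\Omega$-cobordant.
\end{lemma}

\begin{proof}
Up to contractible choices, a point of the universal $F_c$-stratum is given by $y\in P$, a unit vector of $T_yP\oplus\R^m$ spanning the cokernel, and the spaces $V^\pm$. As $\ell$ and $m$ tend to infinity, the stratum in $\boldsymbol\Omega^+_\theta$ thus becomes equivalent to the pullback of $\theta$ to $P\times BO(c)\times BO(d+1-c)$.

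Let $Y$ be the fold datum of the cobordism $W$. A null-bordism $Y^+$ of $Y$ therefore maps to this stratum, compatibly with the stable tangent bundles. Attach the normal disk bundle $D(V)|_{Y^+}$ to $W\times[0,1]$ along the tubular neighborhood $D(V)|_Y$ in $W\times1$. The new upper boundary is a formal cobordism which avoids $F_c$ and has the same boundary as $W$.
\end{proof}

We modify maps by the following version of the saddles in \cite{MW}. Let $g:X\to\Int P$ be an immersion of a compact $p$-manifold. Let $V^-$ and $V^+$ be Euclidean bundles over $X$ of ranks $\lambda$ and $d+1-\lambda$. For $\eta>0$ and a function $h$ on $X$ with regular value $0$ and no zeros on $\partial X$, put
\[
Q_h=\{(x,v^-,v^+):\ |v^+|^2-|v^-|^2=h(x),\ |v^-||v^+|\leq\eta\}.
\]
The only singularities of $Q_h\to X$ are folds of index $\lambda$ over $h^{-1}(0)$. The \emph{core} of $Q_h$ is the subset $v^+=0$. The complement of $\{|v^-||v^+|=0\}$ is identified with $(S(V^-)\times_XS(V^+))\times(0,\eta]$, independently of $h$. Since $Q_h$ is a cooriented hypersurface in $V^-\oplus V^+$, a $\theta$-structure on this bundle induces one on $Q_h$.

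Suppose that $Q_{h_0}$ is embedded in $N$ over $g$, compatibly with the $\theta$-structures. Let $h_1\geq h_0$, with equality near $\partial X$. We may replace $Q_{h_0}$ by $Q_{h_1}$, and we call this \emph{raising} $h_0$ to $h_1$. The same construction for a monotone homotopy $h:X\times[0,1]\to\R$ gives a cobordism, whose folds in this part lie over $h^{-1}(0)$. When $h_0<0$ everywhere, $Q_{h_0}$ is a bundle of tubes $S^{\lambda-1}\times D^{d+1-\lambda}$, and we speak of a \emph{surgery of index $\lambda$}. For a surgery we allow any extension of $\alpha$ over the cobordism. For $\lambda=0$ the tubes are empty and the surgery creates spheres.

\begin{lemma}
For $\lambda=c$ or $c+1$, raising preserves tameness, and it preserves goodness at each point.
\end{lemma}

\begin{proof}
Only finitely many points of $X$ lie over $y$, which gives the first assertion. When the value of $h$ at one of them passes from negative to zero, the core sphere is removed from $R_y$. Its codimension is $d+1-\lambda\geq c+1$, so (2-ii) applies. When the value passes from zero to positive, cells of dimensions $\lambda$ and $d$ are attached, so (2-i) applies.
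\end{proof}

\begin{lemma}
The set of points at which a proper tame $\Omega^+$-regular map is good is open.
\end{lemma}

\begin{proof}
Suppose that $f$ is good at $y$. Over a small open disk $U$ about $y$, all $F_c$-points lie in finitely many disjoint pieces of the form $Q_h$, with $\lambda=c$ and $h(y)=0$. Replace each $h$ by a negative constant smaller than $h$. This gives a proper tame $\Omega$-regular map $f^\flat$ to $U$. We obtain $R_y$ from the corresponding set for $f^\flat$ by removing $(c-1)$-spheres, so $f^\flat$ is good at $y$ by (2-ii). By Corollary 4.5 it is good on $U$. By the proof of Lemma 5.2, so is $f$.
\end{proof}

\section{Preliminaries for Theorem 1.1}

In this section $f:N\to P$ is a tame $\Omega^+$-regular map with $\theta$-structure. A compact set $F\subset N$ is \emph{thin} if each $F\cap R_y$ is covered by countably many smooth images of manifolds of dimension $\leq c$. Since $2c<d$, a generic map of a compact manifold of dimension $\leq c$ into $R_y$ is an embedding and misses $F$.

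\begin{proposition}
Suppose that each $\X_y$ has finite $c$-skeleton, and that $f$ is $(c-1)$-good everywhere and $c$-good over $\partial P$. Then finitely many surgeries of index $c$ make $f$ $c$-good.
\end{proposition}

\begin{proof}
Let $y\in\Int P$ and let $F$ be thin. There is a compact submanifold $C\subset R_y$ such that $C\to\X_y$ is $(c-1)$-connected. For $c\geq1$ this follows from Proposition 4.4 applied to $\Omega^+$, and for $c=0$ it is vacuous. Because $\X_y$ has finite $c$-skeleton, attaching finitely many $c$-cells to $C$ makes this map $c$-connected (\cite[Theorem A]{W}). By (2-i), the same cells make $R_y\to\X_y$ $c$-connected.

We are below the middle dimension, so these cells can be realized by $\theta$-surgeries on disjoint $(c-1)$-spheres in $R_y\setminus F$ (\cite[Lemma 2]{K}). The dual handles have index $d+1-c>c$. Hence the surgered manifold maps $c$-connectedly to $\X_y$. Extend the tubes to the nearby fibers. By Lemma 5.3, the surgeries make all fibers over some neighborhood of $y$ good. Call such a family of tubes, over a compact set, a \emph{patch}.

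We claim that any compact polyhedron $K\subset\Int P$ is covered by the interiors of the domains of finitely many patches whose cores miss each other and $F$. We use induction on $j=\dim K$. Subdivide $K$ so that each closed $j$-simplex lies in the interior of the domain of a patch whose core misses $F$. Add the cores over these closed simplices to $F$, and apply the inductive hypothesis to the $(j-1)$-skeleton. The parts of the $j$-simplices which remain uncovered are disjoint compact sets. Restricting the first patches to small disjoint neighborhoods of them proves the claim.

Take for $K$ the complement of an open collar. Shrink the tubes until they are disjoint, and perform all the surgeries, with functions $h_1$ whose positive sets cover $K$. Over each point of $K$ one complete patch has been used. By Lemma 5.2, the other surgeries preserve goodness, there and over the collar.
\end{proof}

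Let $\pi:E\to\Int P$ be a submersion with $d$-dimensional fibers and a $\theta$-structure. It need not be proper. A \emph{placement} of a compact set $S\subset E$ is the germ along $S$ of an open embedding $e$ into $N$ with $f\circ e=\pi$, together with a homotopy from $e^*\alpha$ to the $\theta$-structure of $E$. A local diffeomorphism which is injective on $S$ is an embedding near $S$. So placements of two compact sets can be united if they agree near the intersection and are jointly injective.

A \emph{$(j,i)$-cell} is the subset $\R^j\times\R^i$ of a chart $\R^p\times\R^d$ of $E$ in which $\pi$ is the projection followed by an embedding $\R^p\to P$. We say that $S$ is \emph{built from} a compact set $S_0$ by cells if it is the disjoint union of $S_0$ and finitely many cells, ordered so that every partial union is compact.

\begin{proposition}
Let $f$ be good and let $F$ be thin. Let $S$ be built from $S_0$ by $(j,i)$-cells with $i\leq c$. Let $e$ be a placement of $S_0$ such that $e(S_0)\subset F$ and such that, near $S_0$, it maps $S\setminus S_0$ off $F$. Then, after finitely many surgeries of index $c+1$ away from $F$, the placement extends to $S$ with $e(S\setminus S_0)\cap F=\emptyset$.
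\end{proposition}

\begin{proof}
The surgeries keep $f$ tame, good and $\Omega^+$-regular. We argue by induction on the largest $j$ which occurs, simultaneously for all $f$, $E$, $S$ and $F$.

We treat one cell at a time, adding to $F$ the image of what has been placed. The given germ is defined on the next cell outside a compact set, and we add the image of this outer part to $F$ as well. The problem is now the following. We have cubes $B\subset\R^j$ and $D\subset\R^i$, the box $A=B\times D$, and a placement $e$ of $\partial A$ such that
\begin{equation}
e^{-1}(F)=(\R^j\times\R^i)\setminus\Int A\quad\text{near }\partial A.
\end{equation}
We must extend $e$ over $A$ so that $\Int A$ misses $F$.

Suppose that $j=0$, and let $y=\pi(A)$. Since $R_y\to\X_y$ is $c$-connected and $i\leq c$, the germ $e$ extends to a map $\varphi:D\to R_y$ in such a way that the homotopy in $\X_y$ extends too. That homotopy gives a stable trivialization of $\varphi^*TR_y$ extending $de$. It comes from an actual trivialization, since $i<d$. By the Smale--Hirsch theorem and general position, $\varphi$ is homotopic relative to a neighborhood of $\partial D$ to a framed embedding which induces this trivialization and whose interior misses $F$. As $f$ is a submersion there, the thickened embedding extends to the nearby fibers, compatibly with $e$.

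Now let $j\geq1$. Let $t$ be the $(i+1)$-st coordinate of $\R^d$, and identify $A$ with $A\times\{t=0\}$. Choose $\delta>0$ so small that $e$ is an embedding, and (6.1) holds, near $\partial A\times[0,\delta]$. Put $L=B\times\partial D\times[0,\delta]$. We keep only the germ of $e$ along $\partial A\cup L$.

\emph{Step 1: spare disks.} For each $b\in B$, the case $j=0$ extends $e$ over $b\times D\times\delta$ so that the open disk misses $F\cup e(L)$. The same extension works for all nearby $b$. So we can subdivide $B$ into cubes $\sigma$, each with a placement $e_\sigma$ of $\sigma\times D\times\delta$ having these properties. No compatibility between different $e_\sigma$ is required. Let $F'$ be the union of $F$, $e(L)$ and all the sets $e_\sigma(\sigma\times D\times\delta)$. It is thin.

\emph{Step 2: the skeleton.} Let $B'$ be the $(j-1)$-skeleton of the subdivision. Apply the inductive hypothesis, with $F'$ in place of $F$, to extend $e$ from $\partial A\cup L$ over $B'\times D\times0$. Its assumption holds by (6.1), by the injectivity of $e$, and because the spare disks miss $e(\partial A)$. The surgeries do not touch the spare disks.

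Choose concentric cubes $\sigma'\subset\Int\sigma$ sufficiently close to $\sigma$. They have disjoint images in $P$, so $e$ and the $e_\sigma$ unite to a placement, again called $e$, of
\[
S_1=\Bigl(\bigl(B\setminus\bigcup\Int\sigma'\bigr)\times D\times0\Bigr)\ \cup\ L\ \cup\ \bigcup(\sigma'\times D\times\delta).
\]
It maps $S_1\setminus\partial A$ off $F$.

\emph{Step 3: the walls.} Put $D'=D\times[0,\delta]$. The set $S_1$ contains $\partial\sigma'\times\partial D'$. We extend $e$ over the walls $\partial\sigma'\times D'$ so that the new points miss $F\cup e(S_1)$. Near $S_1$ they already do, by (6.1) and injectivity. If $i<c$, the extension is given by the inductive hypothesis, because the walls are built from $(j',i+1)$-cells with $j'<j$.

If $i=c$, choose a smooth convex $c$-sphere $\Sigma\subset\Int D'$ close to $\partial D'$. Over a small compact neighborhood of $\partial\sigma'$ in $\R^p$, the map $e$ embeds a narrow tube $\Sigma\times D^{d-c}$ away from $F\cup e(S_1)$. Perform a surgery of index $c+1$ on it, with $h_1>0$ over $\partial\sigma'$. Let $v\in S^{d-c-1}$ be the outward normal direction of $\Sigma$ in $D'$. In the new fibers, the annulus of $D'$ outside the tube is closed up by the disk $D^{c+1}\times v\subset D^{c+1}\times S^{d-c-1}$. A neighborhood of $v$ supplies the remaining $d-c-1$ coordinates. Thus the germ of $e$ along $\partial\sigma'\times\partial D'$ extends over the wall.

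Up to homotopy, the cobordism of this surgery is $N$ with the family of disks $D^{c+1}\times v$ attached. We extend $\alpha$ over it by using the $\theta$-structure of $E$ on these disks. The extension of $e$ is then a placement.

\emph{Step 4: a shear.} Choose a smooth function $\beta:\R^j\times\R^i\to[0,\delta]$ which is supported in the interiors of the boxes $\sigma'\times D$ and equals $\delta$ on them outside narrow collars. Its graph over $A$ is as close as we wish to the union of $S_1$ and the walls. Precompose $e$ with the fiber preserving shear $t\mapsto t+\beta$. The shear is isotopic to the identity relative to a neighborhood of $\partial A$, so we obtain a placement of $A$ extending the original germ. It maps $\Int A$ off $F$. This follows from (6.1) for the part of the graph near $\partial A$, and from the closedness of $F$ for the rest.
\end{proof}

\section{Proof of Theorem 1.1}

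\begin{proposition}
Let $P$ be compact, let $\Omega$ be of type $c\geq-1$, and let each $\X_y$ have finite $c$-skeleton. Let $\xi$ be a formal $\Omega$-map which over $\partial P$ is the jet of a tame $c$-good $\Omega$-regular map. Then $\xi$ is formally $\Omega$-cobordant to a tame $c$-good $\Omega$-regular map.
\end{proposition}

\begin{proof}
We use induction on $c$. For $c=-1$, use Proposition 3.3 and make the result tame.

Let $c\geq0$. Apply the inductive hypothesis to $\Omega^+$, and then Proposition 6.1. We obtain a formal $\Omega^+$-cobordism from $\xi$ to a tame good $\Omega^+$-regular map $f$. Its fold datum $Y$ is a bordism from the empty set to the fold datum $Z$ of $f$. Let $\overline Y$ be the reversed bordism, so that $Y\cup_Z\overline Y$ is null-bordant. By Lemma 5.1, it suffices to find a formal $\Omega^+$-cobordism with fold datum $\overline Y$ from $f$ to a tame good $\Omega$-regular map. Surgeries of index $c+1$ away from the $F_c$-points add only cylinders to the fold datum, so we may use Proposition 6.2 freely.

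Write $\overline Y=Y_0\cup Y_1$, where $Y_1$ consists of one closed $p$-disk in the interior of each component and $Y_0$ is the closure of the complement. Put $Z_1=\partial Y_1$.

\emph{Step 1: moving the fold across $Y_0$.} By the Morse lemma with parameters, a neighborhood of $Z$ in $N$ has the form $Q_h$ with $\lambda=c$ and $h(z,t)=t$, over an immersion $g:Z\times[-\epsilon,\epsilon]\to\Int P$. We may assume that $\alpha$ is induced there from the fold datum. Identify $Z\times[-\epsilon,0]$ with a collar of $Z$ in $Y_0$.

Suppose that $g$ is extended to an immersion of $Y_0$. The graph of a function $Y_0\to[0,1]$ which rises vertically from $Z$ is then a cooriented immersed hypersurface in $P\times[0,1]$. Up to homotopy relative to $Z$, its framing is $dg\oplus1$ modified by a fixed quarter rotation in the collar.

We can choose the extension so that this is the given framing of $\overline Y$ on $Y_0$. Indeed, $Y_0$ is built from its collar by handles of index at most $p-1$. So a stable isomorphism from $TY_0$ to the pullback of $TP$ which is $dg$ along $Z$ destabilizes relative to $Z$. By the Hirsch--Po\'enaru immersion theorem (see \cite{G}), the resulting bundle map is homotopic relative to $Z$ to the differential of an immersion into $\Int P$.

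Choose a function $h_0$ on $Y_0\cup(Z\times[0,\epsilon])$ which equals $t$ on $Z\times[-\epsilon,\epsilon]$ and is negative elsewhere. Form $Q_{h_0}$ with the bundles and the $\theta$-structure of $\overline Y$. Apply Proposition 6.2 to the following sets:
\begin{itemize}
\item $F$ is the core over $Z\times[-\epsilon/2,0]$, which already lies in $N$;
\item $S$ is the core over $Y_0\setminus(Z\times(-\epsilon/2,0])$, and $S_0$ is its part over $t=-\epsilon/2$;
\item $E$ is a neighborhood of $S$ in $Q_{h_0}$, extended over an outer collar of $Z_1$.
\end{itemize}
The set $S$ is an $S^{c-1}$-bundle. A fine triangulation of its base, together with $S^{c-1}=\mathrm{point}\cup\R^{c-1}$, gives the required cells. For $c=0$ the set $S$ is empty.

For small $\eta$ and $\epsilon'$, we thus obtain an embedding of $Q_{h_0}$ over $X=Y_0\cup(Z\times[0,\epsilon'])$. It is compatible with the $\theta$-structures after a homotopy. Raise $h_0$ to a function $h_1$ which is positive except on a collar of $Z_1$. The zero set of the homotopy is a graph over $\{h_0\leq0\leq h_1\}\cong Y_0$. So this cobordism has fold datum $Y_0$. By Lemma 5.2 it ends at a tame good map $f_1$, whose fold datum is $Z_1$.

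\emph{Step 2: trading the fold.} Trivialize $V^\pm$ over the disks $Y_1$. Near $Z_1$ the map $f_1$ is then the product of $Z_1$ with a standard quadratic function, over an immersion of some $Z_1\times[-\epsilon,\epsilon]$. At the levels near $-\epsilon/2$, identify a neighborhood of the core sphere in the quadric with a neighborhood of $\partial D^c\subset\R^c\subset\R^d$. We can do this so that the stable framings correspond, since the two hypersurfaces of $V$ are related by rotating the radial direction of $V^-$ into a fixed direction of $V^+$.

Apply Proposition 6.2 to $E=Z_1\times(-\epsilon,0)\times\R^d$, with the $\theta$-structure induced from $Z_1$. Take $S=Z_1\times\{-\epsilon/2\}\times D^c$ and $S_0=Z_1\times\{-\epsilon/2\}\times\partial D^c$, and let $F$ be the core over $Z_1\times[-\epsilon/2,0]$. We obtain an embedded copy of $Z_1\times J\times D^d$, where $J$ is a short interval about $-\epsilon/2$, and the core spheres are standard in the disks $D^d$. Now raise $t$ so that the fold moves to the level $-\epsilon/2$. The resulting map is tame and good. It contains a piece
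\[
Z_1\times H\longrightarrow Z_1\times J,
\]
where $H\to J$ is the trace of the surgery on the standard $S^{c-1}\subset D^d$. This piece contains all $F_c$-points. Its $\theta$-structure is induced by that of $Z_1$ and a stable framing of $H$.

The $c$-handle of $H$ is cancelled by a $(c+1)$-handle attached along $S^c\times\mathrm{point}$ in the upper boundary $D^d\#(S^c\times S^{d-c})$. For $c=0$ this handle joins the two components. Since $\pi_cO(d-c)\to\pi_cO$ is onto, we can attach the handle so that the stable framing extends. Turn its trace upside down. We obtain a stably framed cobordism $H'\to J$ with the same framed boundary as $H$ and with a single critical point, of index $d-c\in\Lambda$.

Replace $Z_1\times H$ by $Z_1\times H'$. This gives a tame $\Omega$-regular map $f_2$. If $J$ is short enough, each component of $P$ contains an interior point over which the replacement changes nothing. Hence $f_2$ is good by Corollary 4.5.

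Finally, let $M$ be the closed stably framed manifold obtained by gluing $H$ to the reverse of $H'$. It is a formal $\Omega^+$-map over $J$ with exactly one $F_c$-point. The usual cut-and-paste cobordism joins the map containing $Z_1\times H$ to the disjoint union of $f_2$ and $Z_1\times M$. Its fold datum is the cylinder on $Z_1$. The framing and the $\theta$-structure of $Y_1$ make $Y_1\times M$ a formal null-cobordism of $Z_1\times M$, with fold datum $Y_1$. Altogether we have joined $f$ to $f_2$ with fold datum $Y_0\cup Y_1=\overline Y$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Proposition 7.1 for $P$, together with Corollary 4.5, gives surjectivity. Suppose that two maps with $c$-connected $\theta$-structures have the same image under $\omega$. We may assume that they are tame, and then they are good. Apply Proposition 7.1 over $P\times[0,1]$ to a formal cobordism between them. The result is a cobordism of $\Omega$-regular maps, which gives injectivity.
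\end{proof}

\section{Proof of Theorem 1.2}

Choose one $c$-stage $u$ in each fiber homotopy type, and consider the forgetful map
\[
\coprod_{[u]}\mathfrak C^c(P;\Omega,\theta\circ u)/\mathrm{Aut}(u)\longrightarrow\mathfrak C(P;\Omega,\theta).
\]
The map $\omega$ commutes with $\mathrm{Aut}(u)$. So by Theorem 1.1 it suffices to show that the forgetful map is bijective.

Given $(f,\alpha)$, take the Moore--Postnikov factorization $N\to\Y\to\X$ of $\alpha$ in which the first map is $c$-connected and the fibers of the second have trivial $\pi_i$ for $i\geq c$. By Lemma 4.2 (ii), a regular fiber $f^{-1}(y)$ maps $c$-connectedly to $\Y_y$. This fiber is compact, so $\Y_y$ has finite $c$-skeleton. Hence $\Y\to\X$ is a $c$-stage, which proves surjectivity.

Let $N_j\to\Y_j$, $j=0,1$, be $c$-connected lifts to $c$-stages, and let $W$ be a cobordism with $\theta$-structure between the two maps. The pairs $(W,N_j)$ are $c$-connected by Lemma 4.2 (i). By obstruction theory the lifts extend to $W\to\Y_j$, and these maps are $c$-connected by (2-ii). They are two Moore--Postnikov factorizations of $W\to\X$. By uniqueness, a fiber homotopy equivalence $\Y_0\to\Y_1$ carries one lift to the other up to vertical homotopy. Thus the stages coincide, and the two classes lie in one orbit. \qed

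\section{Proof of Theorem 1.3}

Here $\Omega$ is any class, all manifolds are oriented, and $r=\lfloor(d+1)/2\rfloor$. We first give two obstructions to the surjectivity of $\omega$.

\begin{proposition}
Let $\lambda<\mu\leq r$ with $\lambda\in\Lambda$ and $\mu\notin\Lambda$. If $r\in\Lambda$ or $d=1$, then $\omega$ is not surjective for $P=S^1$.
\end{proposition}

\begin{proof}
Put $w(j)=(-1)^j$ and $w(d+1-j)=-(-1)^j$ for $j<\mu$, and put $w=0$ on the other indices. For a Morse map $f:N\to S^1$, let $I(f)$ be the sum of $w$ over the indices of its critical points.

Attaching a $j$-cell changes the sum of Betti numbers $\sum_{i<\mu}(-1)^ib_i$ by $(-1)^j$ if $j<\mu$, and leaves it unchanged if $j>\mu$. View an elementary cobordism from both ends. We see that this sum, taken for the fiber, changes by $w(j)$ across a critical point of index $j\in\Lambda$. Going once around the circle gives $I(f)=0$ for every $\Omega$-regular Morse map.

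Let $\Omega'$ be the union of $\Omega$ and all folds. A generic $\Omega'$-cobordism over $S^1\times[0,1]$ has only folds and cusps. Each cusp lies in $\Omega$, so its two branches have indices $j,j+1\in\Lambda$, and $w(j)+w(j+1)=0$. The cooriented fold arcs with weights $w$ therefore form a relative cycle. Hence $I$ is invariant under $\Omega'$-cobordism.

On $S^d\times S^1$ choose a $1$-form with exactly two zeros, both nondegenerate. Choose also a field of quadratic forms which is nondegenerate at these zeros, with indices in $\Lambda$. These data give a formal $\Omega$-map $\xi$ to $S^1$ with only fold jets. For $j<\mu$ we have $2j<d$. As in Section 5, the $F_j$-points of a formal fold map then form a framed $0$-manifold, whose signed count $\nu_j$ is invariant under formal fold cobordism. For a Morse map, $I=\sum_{j<\mu}(-1)^j\nu_j$, and we extend $I$ by this formula.

If $r\in\Lambda$, take the two indices to be $\lambda$ and $r$. Then $I(\xi)=\pm1$. If $d=1$, take both forms definite. Negating one of them reverses its coorientation and preserves its determinant, and so changes the sign of that point. Hence we can arrange that $I(\xi)=\pm2$.

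By Proposition 3.3, $\xi$ is formally fold cobordant to a Morse map $f_0$, and $I(f_0)\neq0$. Suppose that $[\xi]=\omega[f]$ with $f$ an $\Omega$-regular map, which we may take to be Morse. Theorem 1.1 for $\Omega'$ shows that $f$ and $f_0$ are $\Omega'$-cobordant. This contradicts $I(f)=0$.
\end{proof}

For fiber bundles, the following is a case of the theorem of Chern, Hirzebruch and Serre \cite{CHS}.

\begin{proposition}
Suppose that $r\notin\Lambda$ and $p\geq2$. If a closed oriented manifold $N$ has an $\Omega$-regular map $f$ to $S^p$, then its signature is zero.
\end{proposition}

\begin{proof}
We first show that every singular jet in $\Omega$ has a one-dimensional cokernel. Otherwise, in the notation of the proof of Lemma 4.1, fix a $(d+1)$-plane $K$ and let $a$ run over half a great circle. After a generic quadratic perturbation, the index of $a\circ d^2f$ on $K$ passes from some $j$ to $d+1-j$ in steps of one. It takes the value $r$ on the way. Adding a small linear map as in that proof gives a fold of index $r$ in $\Omega$, a contradiction.

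We may assume that $4$ divides $n$ and that $f$ is tame. Near $y\in S^p$ choose coordinates $(u,t)\in\R^{p-1}\times\R$ such that $\partial/\partial t$ is not in the image of $df$ at any singular point over $y$. Then $u\circ f$ is a submersion over a neighborhood of $y$. By Ehresmann's theorem, $y$ has arbitrarily small neighborhoods $U=U'\times(a,b)$, with $U'$ an open disk, over which
\[
f(u,x)=(u,f_u(x)),\qquad f_u:W\to[a,b].
\]
Here $W$ is a fixed compact cobordism and each $f_u$ is $\Omega$-regular, with regular values $a$ and $b$.

Let $J\subset J'$ be closed intervals, possibly points, whose end points are regular values of $f_u$. Then $f_u^{-1}J'$ is obtained from $f_u^{-1}J$ by attaching cells with dimensions in $\Lambda$. So the restriction map on $H^r(\ ;\Q)$ is injective. If $d=2r$, then $r+1\notin\Lambda$, and the restriction is bijective. This has two consequences.

(a) The sheaf $R^rf_{u*}\Q$ has no nonzero section with compact support in $(a,b)$. Indeed, a section which is nonzero at a point is nonzero at all nearby regular values, so its support is open and closed.

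(b) If $d=2r$, then $R^rf_*\Q$ is locally constant, and hence constant on $S^p$.

We now use proper base change and Verdier duality $\mathbb D$ (\cite[Chapters II and III]{KS}). Put $\mathcal A=Rf_*\Q$ and $\mathcal G=\tau_{\geq r}\mathcal A$, and let $\pi:U\to U'$ be the projection. The complex $R\pi_!\tau_{<r}\mathcal A$ lies in degrees $\leq r$. By (a), $R\pi_!\mathcal G$ lies in degrees $>r$. Hence $R\pi_!\mathcal G=\tau_{>r}R\pi_!\mathcal A$. The cohomology sheaves of $R\pi_!\mathcal A$ are constant, with stalks $H^*(W,\partial W;\Q)$. It follows that
\[
H^j_c(U;\mathcal G)=0\quad\text{for }j<r+p.
\]
Thus $\mathbb D\mathcal G[-n]$ lies in degrees $\leq d-r$, and the map $\mathbb D\mathcal G[-n]\to\mathbb D\mathcal A[-n]=\mathcal A$ factors through $\tau_{\leq d-r}\mathcal A$.

Let $L\subset H^{n/2}(N;\Q)$ be the image of $H^{n/2}(S^p;\tau_{<r}\mathcal A)$. It is the kernel of the map to $H^{n/2}(S^p;\mathcal G)$. By the factorization, its annihilator $L^\perp$ under the cup product lies in the image of $H^{n/2}(S^p;\tau_{\leq d-r}\mathcal A)$. This image is $L$. That is clear if $d=2r-1$, and for $d=2r$ it holds because $H^{p/2}(S^p;R^rf_*\Q)=0$ by (b). Conversely, the product of two elements of $L$ comes from $H^n(S^p;\tau_{\leq2r-2}\mathcal A)$, which vanishes since $n>p+2r-2$. Therefore $L=L^\perp$, and the signature is zero.
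\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Let $\Omega$ be of type $c$. Then $\omega$ is surjective by Theorem 1.1, and it is bijective if $c=-1$. If $c\geq0$, the zero element is represented both by the empty map and by a $c$-connected one. These are not cobordant by Lemma 4.2 (i), so $\omega$ is not injective.

It remains to show that surjectivity fails for some $P$ when $\Lambda$ is not a nonempty interval. If $r\in\Lambda$, or if $d=1$ and $\Lambda\neq\emptyset$, this is Proposition 9.1.

Suppose that $r\notin\Lambda$ and $d\geq2$. Choose $p\geq2$ such that $4$ divides $n=p+d$. The bordism group of $n$-manifolds whose stable tangent bundle is given by an oriented $d$-plane bundle is rationally $H_n(BSO(d);\Q)$. The Hirzebruch class $L_{n/4}$ is nonzero on $BSO(d)$, as one sees on $BSO(2)$ from the series $x/\tanh x$. So one of these manifolds has nonzero signature. Its constant map to $S^p$ underlies a formal submersion. By Proposition 9.2, the class of this formal submersion is not in the image of $\omega$.

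Finally, suppose that $d=1$ and $\Lambda=\emptyset$. Every singular jet is a limit of folds, so $\Omega$ consists of the regular jets. Then $\Pi(S^6;\Omega)$ is the framed bordism group
\[
\Omega^{fr}_7(S^6)=\pi^s_7\oplus\pi^s_1=\mathbb Z/240\oplus\mathbb Z/2,
\]
which is not cyclic. Every circle bundle over $S^6$ is trivial, so the image of $\omega$ lies in a cyclic subgroup.
\end{proof}

\section{Maps without definite folds}

\begin{proof}[Proof of Corollary 1.4]
Since $P\times BSO$ is connected, $\alpha$ is $0$-connected exactly when $N$ is nonempty. So the first assertion follows from Theorem 1.1.

For the second, note that $d\geq2$ and $n\leq2d+2$. Put $U=\Omega_0(q+d,q)$ with $q$ large. Let $J'$ be the set of jets with cokernel of dimension at most one. Its complement has codimension $2d+4$. So $J'$ is $(2d+2)$-connected and $U\cap J'\to U$ is $(2d+3)$-connected.

The singular jets in $J'$ form a submanifold of codimension $d+1$. Such a jet lies in $U$ exactly when its second derivative on the kernel takes both signs. Put $s=(d+1)(d+2)/2$. The quadratic forms on $\R^{d+1}$ which take both signs retract, by taking traceless parts, to $S^{s-2}$. The Thom isomorphism therefore gives $H_i(J',U\cap J')=0$ for $i<d+s$. Since $d\geq2$, we have $d+s\geq2d+4$. It follows that $\widetilde H_i(U)=0$ for $i\leq2d+2$.

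By the Serre spectral sequence, the Thom isomorphism and the Hurewicz theorem, forgetting the jet gives a $(2d+3)$-connected map of Thom spectra. Hence $\Pi(P;\Omega_0)\to\Omega^{SO}_n(P)$ is bijective for $n\leq2d+2$.
\end{proof}

We close with a question which our method leaves open, because its surgeries change the source manifold. Let $\Omega$ be of type $c\geq0$. By Lemma 4.2, a map homotopic to an $\Omega$-regular map has homotopy fibers with finite $c$-skeleta. Under what further conditions, if any, does the homotopy principle hold for the sections of $\Omega(N,P)$ which cover a map with this finiteness property?

\end{document}
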